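\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ha}{\mathbb{H}_a}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{A short proof of the variational formula\\ for the Sine-Gordon measure on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Barashkov's variational characterization of the
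Laplace transform of the Sine-Gordon measure on $\R^2$, for $\beta^2<4\pi$ and
weak coupling. We never solve the control problem that contains the observable.
Instead we show that projecting an arbitrary control onto a weighted ball does
not increase its cost. This follows from one pointwise Lipschitz estimate, which
also constructs the optimal drift. Apart from the Bou\'e--Dupuis formula for
bounded functionals, the tools are It\^o's formula, Young's inequality and the
contraction principle. The coupling with the free field, exponential clustering
and the semiclassical large deviations are short consequences.
\end{abstract}

\section{Introduction}

This note concerns the massive Sine-Gordon measure, formally
\[
  \nu(\mathrm{d}\varphi)\propto
  \exp\Big(-\lambda\int_{\R^2}\wick{\cos(\beta\varphi)}\dd x\Big)\mu(\mathrm{d}\varphi),
  \qquad 0<\beta<\sqrt{4\pi},
\]
where $\mu$ is the Gaussian free field with covariance $L^{-1}$,
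$L=m^2-\Delta$, $m>0$. In this range of $\beta$ the Wick ordered cosine is a
random distribution \cite{JSW}. Its integral over the plane diverges, so $\nu$
has to be defined as a limit of measures with a spatial cutoff.

At weak coupling the limit was constructed by Fr\"ohlich and Seiler \cite{FS}.
Brydges and Kennedy \cite{BK} studied the model through the Polchinski equation,
which Bauerschmidt and Hofstetter \cite{BH} used to couple it to the free field.
A simple construction by stochastic quantization is given in \cite{GHOZ}. Recent
work in finite volume reaches much larger values of $\beta$ \cite{M26,BRV}.

Building on the variational method of \cite{BG20,BG23}, Barashkov \cite{B} proved
that the Laplace transform of $\nu$ is the value of a stochastic control problem
that contains no cutoff. His proof has three parts. First, the value function of
a regularized problem is analysed over dyadic scales, and a verification theorem
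gives an $L^\infty$ bound on the optimal drift. Second, the Euler--Lagrange
equations with and without the observable are compared, which shows that the
difference of the two minimizers is localized. Third, the cutoff is removed by
weighted Besov estimates for the Wick ordered cosine.

Meyer \cite{M22} and Gubinelli and Meyer \cite{GM} replaced the analysis of the
value function by a forward-backward stochastic differential equation (FBSDE),
and \cite{GM} obtains a variational formula up to $\beta^2<6\pi$. This is the
most economical earlier approach known to us. In \cite{GM} the FBSDE is set up
with an ultraviolet cutoff, for the potential perturbed by a twice differentiable
observable, and its solution is identified with the optimal control of the
perturbed problem.

Here the perturbed problem is not solved at all. We use no minimizer,
Euler--Lagrange equation or FBSDE involving the observable, and we do not
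differentiate the observable. They are replaced by an inequality for the
nearest-point projection onto a weighted ball (Lemma~\ref{lem:proj}). The same
inequality, for the ball of radius zero, replaces the verification theorem. We
need no Besov spaces, and the ultraviolet cutoff is gone after
Section~\ref{sec:prelim}.

Several ingredients are borrowed. The rewriting of the cost by It\^o's formula,
the idea of restricting to localized controls, and the way the last three
theorems below are deduced all come from \cite{B}. Our fixed point equation for
the unperturbed drift is the FBSDE of \cite{M22,GM} written in terms of the
control, and its treatment by Lipschitz estimates in weighted norms follows those
works. The projection argument is in the spirit of Stampacchia's truncation
method. We have not seen it used for this problem.

\subsection{Results}

Let $B$ be a cylindrical Brownian motion on $L^2(\R^2)$ with its augmented
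filtration. Set
\[
  J_t=t^{-1}e^{-L/2t},\qquad W_t=\int_0^tJ_s\dd B_s,\qquad
  I_t(u)=\int_0^tJ_su_s\dd s,\qquad \alpha_t=e^{\beta^2\E[W_t(0)^2]/2}.
\]
Since $\int_0^\infty J_t^2\dd t=L^{-1}$, the field $W_\infty$ has law $\mu$. We
view it in the space $\cS$ with norm
$\|\langle x\rangle^{-n}\varphi\|_{H^{-1}}$, for a fixed $n>1$. Let $\Ha$ be the
Hilbert space of progressively measurable $u$ with
$\|u\|^2=\E\int_0^\infty\|u_t\|_{L^2}^2\dd t<\infty$. Its scalar product is
$(\cdot,\cdot)$, and that of $L^2(\R^2)$ is $\langle\cdot,\cdot\rangle$.

A \emph{cutoff} is a function $\rho\in C_c^\infty(\R^2;[0,1])$, and $\rho\to1$
means that $\rho$ eventually equals $1$ on every ball. The interaction is
\[
  V^\rho(u)=\lambda\int\rho\,\wick{\cos(\beta(W_\infty+I_\infty(u)))}\dd x
  =\lim_{T\to\infty}V^\rho_T(u),\qquad
  V_T^\rho(u)=\lambda\alpha_T\int\rho\cos(\beta(W_T+I_T(u)))\dd x;
\]
see Section~\ref{sec:wick}. Let $\nu^\rho$ be the law of $W_\infty$ under the
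probability measure proportional to $e^{-V^\rho(0)}\mathbb{P}$, and put
\[
  \cW^\rho(f)=-\log\E\big[e^{-f(W_\infty)-V^\rho(0)}\big],\qquad
  F^\rho(u)=\E[V^\rho(u)]+\tfrac12\|u\|^2 .
\]

\begin{definition}\label{def:local}
Fix $0<\gamma<m$. A \emph{weight} is a function $w>0$ on $\R^2$ with
$w(x)\le e^{\gamma|x-y|}w(y)$ for all $x,y$. It is \emph{localizing} if $w\ge1$
and $1/w\in L^2$. We write
\[
  \|u\|_w=\|wu\|,\qquad \D_r=\{v\in\Ha:\|v\|_w\le r\}.
\]
For localizing $w$, a Borel function $f:\cS\to\R$ is \emph{$(w,\ell)$-local} if
$\E[f(W_\infty)^2]<\infty$ and
\begin{equation}\label{eq:local}
  |f(\varphi+\psi)-f(\varphi)|\le\ell\,\|\psi/w\|_{L^2}
  \qquad(\varphi\in\cS,\ \psi\in L^2+L^\infty).
\end{equation}
\end{definition}

The observables of \cite{B} are continuous on $\cS$ and satisfy
$\sup_\varphi\|w\nabla f(\varphi)\|_{L^2}\le\ell$ with $w=e^{\gamma|x|}$. They
obey \eqref{eq:local} by the mean value theorem and density. (The moment
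condition then holds automatically, by Gaussian concentration.) Every Lipschitz
function on $\cS$ is local for the weight $(1+\gamma|x|/n)^n$.

The constants $A<\infty$ and $\lambda_0>0$ below are given explicitly in
\eqref{eq:A} and \eqref{eq:small}. They depend only on $m,\beta,\gamma$. Unless
stated otherwise, so does $C$.

\begin{theorem}\label{thm:drift}
\begin{enumerate}
\item For every $\lambda\in\R$ and every cutoff $\rho$, each minimizer $u$ of
$F^\rho$ on $\Ha$ satisfies
$\|u_t\|_{L^\infty}\le C_\lambda\langle t\rangle^{\beta^2/8\pi-1}$, with
$C_\lambda$ independent of $\rho$.
\item If $|\lambda|\le\lambda_0$, then $F^\rho$ has exactly one minimizer
$\bar u^\rho$. There is a process $\bar u$, obeying the same bound, such that
$\|\bar u^\rho-\bar u\|_{1/w}\le C\|(1-\rho)/w\|_{L^2}$ for every localizing $w$.
\end{enumerate}
\end{theorem}

The next statement is the main theorem of \cite{B} (Theorem~2 there, restated as
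Theorem~7), with an explicit radius and a rate of convergence.

\begin{theorem}\label{thm:main}
Let $|\lambda|\le\lambda_0$ and let $f$ be $(w,\ell)$-local. Then for every
$r\ge2A\ell$
\[
  \lim_{\rho\to1}\big(\cW^\rho(f)-\cW^\rho(0)\big)=\inf_{v\in\D_r}\bar F^f(v),
\]
where, with $X=W_\infty+I_\infty(\bar u)$,
\begin{align*}
  \bar F^f(v)=\E\Big[f(X+I_\infty(v))
  &+\lambda\int\big(\wick{\cos(\beta(X+I_\infty(v)))}-\wick{\cos(\beta X)}\big)\dd x\\
  &+\int_0^\infty\langle\bar u_t,v_t\rangle\dd t
   +\frac12\int_0^\infty\|v_t\|_{L^2}^2\dd t\Big].
\end{align*}
The error at cutoff $\rho$ is at most $C\ell\,\|(1-\rho)/w\|_{L^2}$.
\end{theorem}

The interaction term in $\bar F^f$ is the limit of
$V^\chi(\bar u+v)-V^\chi(\bar u)$ along cutoffs $\chi\to1$.
Lemma~\ref{lem:meaning} shows that this limit exists.

In the remaining three theorems $|\lambda|\le\lambda_0$.

\begin{theorem}\label{thm:coupling}
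Let $Z^\rho=I_\infty(\bar u^\rho)$ and $Z=I_\infty(\bar u)$. Then
$\nu^\rho=\mathrm{Law}(W_\infty+Z^\rho)$ and $|Z^\rho|,|Z|\le A^2$. Moreover
$Z^\rho\to Z$ in $L^\infty(\Omega\times K)$ for every compact $K$, and the law of
$(W_\infty,Z)$ is Euclidean invariant. In particular $\nu^\rho$ converges weakly
to $\nu=\mathrm{Law}(X)$, and the limit in Theorem~\ref{thm:main} equals
$-\log\int e^{-f}\dd\nu$.
\end{theorem}

\begin{theorem}\label{thm:cluster}
Let $w_y=e^{\gamma|\cdot-y|}$. If $f$ is $(w_y,\ell_f)$-local and $h$ is
$(w_z,\ell_h)$-local, then
$|\mathrm{Cov}_\nu(f,h)|\le2A^2\ell_f\ell_h\,e^{-\gamma|y-z|}$.
\end{theorem}

For $0<\hbar\le1$, let $\nu^\rho_\hbar$ be the law of $\sqrt\hbar\,W_\infty$
under the probability measure proportional to
$\exp\big(-\frac\lambda\hbar\int\rho\,\wick{\cos(\beta\sqrt\hbar\,W_\infty)}\dd x\big)\mathbb{P}$.

\begin{theorem}\label{thm:LD}
The weak limits $\nu_\hbar=\lim_{\rho\to1}\nu_\hbar^\rho$ exist. As $\hbar\to0$
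they satisfy a large deviations principle on $\cS$ with speed $1/\hbar$ and rate
function
\[
  S(\psi)=\int\Big(\lambda(\cos(\beta\psi)-1)+\tfrac12m^2\psi^2
  +\tfrac12|\nabla\psi|^2\Big)\dd x\quad\text{on }H^1,
  \qquad S=\infty\quad\text{elsewhere}.
\]
\end{theorem}

The paper \cite{B} also treats reflection positivity, non-Gaussianity, and the
existence of a minimizer and a coupling at large $\lambda$. These play no role in
Theorem~\ref{thm:main}, and we do not reprove them.

\medskip\noindent\textbf{Structure of the article.}
Section~\ref{sec:prelim} sets up the control problem. Section~\ref{sec:drift}
contains the Lipschitz estimate and the projection inequality, and
Section~\ref{sec:char} completes the proof of Theorem~\ref{thm:main}.
Sections~\ref{sec:coupling} and~\ref{sec:LD} derive the consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted estimates}

The operator $J_t$ is convolution with the positive kernel
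$J_t(x)=\frac1{2\pi}e^{-m^2/2t-t|x|^2/2}$. Hence
$\E[W_t(0)^2]=\int_0^te^{-m^2/s}\frac{\mathrm{d}s}{4\pi s}$ and
$1\le\alpha_t\le C\langle t\rangle^{\beta^2/8\pi}$. From
$\gamma|x|\le\frac{\gamma}{2m}(t|x|^2+m^2/t)$ we get
\[
  k_t:=\int J_t(x)e^{\gamma|x|}\dd x
  \le\frac{m}{m-\gamma}\,t^{-1}e^{-m(m-\gamma)/2t}\le C\langle t\rangle^{-1}.
\]
Since $\beta^2<4\pi$, it follows that
\begin{equation}\label{eq:A}
  k_t\le\kappa_t:=\alpha_tk_t\le C\langle t\rangle^{\beta^2/8\pi-1},\qquad
  A^2:=\int_0^\infty\kappa_t^2\dd t<\infty .
\end{equation}

For a random field $h$ write $[h]_w=\|wh\|_{L^2(\Omega\times\R^2)}$, so that
$\|u\|_w^2=\int_0^\infty[u_t]_w^2\dd t$. If $w$ is a weight, so is $1/w$. For
every weight, Young's inequality and then the Cauchy--Schwarz inequality in $t$
give
\begin{equation}\label{eq:young}
  [J_th]_w\le k_t[h]_w,\qquad
  \sup_{s\le\infty}[I_s(u)]_w\le\int_0^\infty\alpha_t[J_tu_t]_w\dd t\le A\|u\|_w .
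\end{equation}
Conditional expectations $\E_t$, always taken in progressively measurable
versions, contract $[\,\cdot\,]_w$. These facts remain true if
$L^2(\Omega\times\R^2)$ is replaced by $L^\infty(\Omega\times\R^2)$ in the
definition of $[\,\cdot\,]_w$. We call the resulting norms the \emph{sup
versions}; they are needed only for Theorem~\ref{thm:coupling}.

Let $\B$ be the set of progressively measurable $u$ with $|u_t(x)|\le\kappa_t$.
For $u\in\B$ we have
\begin{equation}\label{eq:B}
  \alpha_t|J_tu_t|\le\kappa_t^2,\qquad |I_t(u)|\le A^2 .
\end{equation}
Finally, the Cauchy--Schwarz inequality in Fourier variables gives
\begin{equation}\label{eq:H1}
  \|L^{1/2}I_\infty(u)\|_{L^2}^2\le\int_0^\infty\|u_t\|_{L^2}^2\dd t .
\end{equation}

\subsection{Wick ordered cosine}\label{sec:wick}

Put $\eps=|\lambda|\max(\beta,\beta^3)$.

\begin{definition}
A \emph{force} is a progressively measurable random function $g_t(x,y)$ of
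$(x,y)\in\R^2\times\R$, twice continuously differentiable in $y$, such that
\[
  |g_t|,\ |g_t'|,\ |g_t''|\le\eps\alpha_t\qquad({}'=\partial_y).
\]
It has \emph{finite volume} if it vanishes for $x$ outside a deterministic
compact set. For a field $h$ we write $g_t(h)$ for $x\mapsto g_t(x,h(x))$.
\end{definition}

The Sine-Gordon force is
$\sigma_t(x,y)=-\lambda\beta\alpha_t\sin(\beta(W_t(x)+y))$. For every cutoff,
$\rho\sigma$ is a force of finite volume.

Let $u\in\Ha+\B$ and apply It\^o's formula to
$\alpha_t\cos(\beta(W_t(x)+I_t(u)(x)))$ at fixed $x$. The derivative of
$\alpha_t$ cancels the second order term. Integrating against $\lambda\rho$ gives
\begin{equation}\label{eq:ito}
  V_T^\rho(u)=\lambda\int\rho\dd x
  +\int_0^T\langle\rho\sigma_t(I_t(u)),J_tu_t\rangle\dd t
  +\int_0^T\langle J_t(\rho\sigma_t(I_t(u))),\mathrm{d}B_t\rangle .
\end{equation}
We have $\|J_t(\rho\sigma_t(I_t(u)))\|_{L^2}\le\eps\kappa_t\|\rho\|_{L^2}$. By
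\eqref{eq:A} and \eqref{eq:B}, both integrals therefore converge as
$T\to\infty$, almost surely and in $L^2(\mathbb{P})$. So $V^\rho(u)$ exists and
is given by \eqref{eq:ito} with $T=\infty$. In particular, for $u\in\Ha$,
\begin{equation}\label{eq:E}
  F^\rho(u)=\lambda\int\rho\dd x+\cE_{\rho\sigma}(u),\qquad\text{where}\quad
  \cE_g(u):=\E\int_0^\infty\langle g_t(I_t(u)),J_tu_t\rangle\dd t+\tfrac12\|u\|^2
\end{equation}
for any force $g$ of finite volume.

\begin{remark}
In \cite{B}, $V^\rho(u)$ is read as the distributional pairing
$\lambda\,\mathrm{Re}\langle\wick{e^{i\beta W_\infty}},\rho e^{i\beta I_\infty(u)}\rangle$.
The two definitions agree. Indeed, the martingale $\alpha_Te^{i\beta W_T}$ has
two-point function at most $C(1+|x-y|^{-\beta^2/2\pi})$. So it is bounded in
$L^2(\mathbb{P};H^{-1}_{\rm loc})$, and its limit is by definition
$\wick{e^{i\beta W_\infty}}$. Also $I_T(u)\to I_\infty(u)$ in $H^1_{\rm loc}$.
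For $u\in\Ha$ this follows from \eqref{eq:H1}, and for $u\in\B$ from the
integrable bound $|\nabla J_tu_t|\le Ct^{1/2}k_t\kappa_t$. Hence
$\rho e^{i\beta I_T(u)}$ converges in $H^1$, and the pairings converge.
\end{remark}

\subsection{Stochastic control}

We quote the Bou\'e--Dupuis formula \cite{BoD} in its infinite-dimensional form
\cite[Theorem~3.6]{BuD}. It is stated there on a compact time interval, to which
the half-line reduces by a deterministic time change.

\begin{proposition}\label{prop:BD}
For every bounded measurable functional $G$ of $B$,
\[
  -\log\E\big[e^{-G(B)}\big]=\inf_{u\in\Ha}
  \Big\{\E\Big[G\Big(B+\int_0^\cdot u_s\dd s\Big)\Big]+\tfrac12\|u\|^2\Big\}.
\]
\end{proposition}

\begin{lemma}\label{lem:BD}
For every $\lambda\in\R$, every cutoff $\rho$ and every local $f$,
\[
  \cW^\rho(f)=\inf_{u\in\Ha}\big\{\E[f(W_\infty+I_\infty(u))]+F^\rho(u)\big\}.
\]
\end{lemma}

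\begin{proof}
Here $C$ may depend on $\lambda,\rho,f$. Let $f_T$ be $f$ truncated at $\pm T$.
Then $G_T=f_T(W_\infty)+V_T^\rho(0)$ is bounded, and Proposition~\ref{prop:BD}
gives
\[
  -\log\E[e^{-G_T}]=\inf_{u\in\Ha}\big\{N_T(u)+\tfrac12\|u\|^2\big\},\qquad
  N_T(u)=\E[f_T(W_\infty+I_\infty(u))+V_T^\rho(u)].
\]
By \eqref{eq:local} and \eqref{eq:young},
$\E[f(W_\infty+I_\infty(u))^2]\le C(1+\|u\|^2)$. Using $|f-f_T|\le f^2/T$ and
\eqref{eq:ito}, we obtain
\[
  |N_T(u)|\le C(1+\|u\|),\qquad
  |N_T(u)-N_\infty(u)|\le C(1+\|u\|^2)\big(T^{-1}+\|\kappa\|_{L^2(T,\infty)}\big).
\]
The first bound confines all the infima to one bounded set, and the second then
shows that they converge. The first bound and Proposition~\ref{prop:BD} for
$2G_T$ also give $\sup_T\E[e^{-2G_T}]<\infty$. Since $G_T\to G_\infty$ almost
surely, $\E[e^{-G_T}]\to\E[e^{-G_\infty}]$.
\end{proof}

\section{Proof of Theorem \ref{thm:drift}}\label{sec:drift}

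For a force $g$ and $u\in\Ha+\B$, define
\[
  \Phi_g(u)_t=-J_t\Big(g_t(I_t(u))+\E_t\int_t^\infty g_s'(I_s(u))\,J_su_s\dd s\Big).
\]
If $g$ has finite volume and $u,h\in\Ha$, then $\theta\mapsto\cE_g(u+\theta h)$
is $C^1$, and
\begin{equation}\label{eq:grad}
  \frac{\mathrm{d}}{\mathrm{d}\theta}\Big|_{\theta=0}\cE_g(u+\theta h)
  =(u-\Phi_g(u),h).
\end{equation}
To see this, differentiate \eqref{eq:E} under the integral, which \eqref{eq:young}
justifies. In the term containing $g_s'$, write $I_s(h)=\int_0^sJ_th_t\dd t$,
exchange the two time integrals, and use that $h$ is adapted.

From now on, except in the proof of Theorem~\ref{thm:drift}(1), we assume
\begin{equation}\label{eq:small}
  \eps(1+A^2)^2\le\tfrac12,\qquad\text{that is,}\qquad
  |\lambda|\le\lambda_0:=\frac1{2(1+A^2)^2\max(\beta,\beta^3)} .
\end{equation}

\begin{lemma}[Lipschitz estimate]\label{lem:K}
There is a positivity preserving linear operator $\cK$, with
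$\|\cK v\|_w\le\frac12\|v\|_w$ for every weight $w$, such that for every force $g$
\begin{equation}\label{eq:dom}
  |\Phi_g(u+v)-\Phi_g(u)|\le\cK|v|\quad\text{pointwise, for }u\in\B,\ v\in\Ha+\B.
\end{equation}
The map $\Phi_g$ has a unique fixed point $\bar u_g$ in $\B$. If $g$ has finite
volume, then $\bar u_g\in\Ha$.
\end{lemma}

\begin{proof}
Write the increment of $g_s'(I_s(u))J_su_s$ as
\[
  g_s'(I_s(u+v))\,J_sv_s+\big[g_s'(I_s(u+v))-g_s'(I_s(u))\big]J_su_s .
\]
The bounds on $g',g''$ and \eqref{eq:B} give \eqref{eq:dom} with
\[
  (\cK v)_t=\eps J_t\Big(\alpha_tI_t(v)
  +\E_t\int_t^\infty\big(\alpha_sJ_sv_s+\kappa_s^2I_s(v)\big)\dd s\Big).
\]
By \eqref{eq:young},
\[
  [(\cK v)_t]_w\le\eps k_t(\alpha_tA+A+A^3)\|v\|_w\le\eps\kappa_t(2A+A^3)\|v\|_w .
\]
So $\cK$ has norm at most $\eps(2A^2+A^4)\le\frac12$.

For $u\in\B$, the field to which $J_t$ is applied in $\Phi_g(u)_t$ is bounded by
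$\eps(\alpha_t+A^2)\le\alpha_t$. Hence $\Phi_g(\B)\subset\B$. For localizing $w$
the set $\B$ is complete in $\|\cdot\|_{1/w}$, and $\Phi_g$ is a contraction on
it by \eqref{eq:dom}. If $g$ has finite volume, that field is also supported in a
fixed compact set. Then $[\Phi_g(u)_t]_1$ is at most a constant times $\kappa_t$,
and so $\bar u_g\in\Ha$.
\end{proof}

The next lemma is the key step. The set $\D_r$ is convex, and it is closed in
$\Ha$ by Fatou's lemma. So every control has a nearest point in it.

\begin{lemma}[Projection inequality]\label{lem:proj}
Let $g$ have finite volume, let $w$ be localizing and let $r\ge0$. For $v\in\Ha$
let $p$ be the nearest point to $v$ in $\D_r$, and put $d=v-p$. Then
\[
  \cE_g(\bar u_g+v)\ge\cE_g(\bar u_g+p)+\tfrac r2\|d\|_{1/w}+\tfrac14\|d\|^2 .
\]
In particular, taking $r=0$, $\bar u_g$ is the unique minimizer of $\cE_g$.
\end{lemma}

\begin{proof}
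We may assume $d\ne0$. The nearest point satisfies $(p,d)\ge(q,d)$ for all
$q\in\D_r$. Choosing $q=rw^{-2}d/\|d\|_{1/w}$ gives $(p,d)\ge r\|d\|_{1/w}$. By
\eqref{eq:grad}, the identity $\bar u_g=\Phi_g(\bar u_g)$ and \eqref{eq:dom}, for
$0\le\theta\le1$ we have
\begin{align*}
  \frac{\mathrm{d}}{\mathrm{d}\theta}\cE_g(\bar u_g+p+\theta d)
  &=(p+\theta d,d)-\big(\Phi_g(\bar u_g+p+\theta d)-\Phi_g(\bar u_g),d\big)\\
  &\ge r\|d\|_{1/w}+\theta\|d\|^2-(\cK|p|,|d|)-\theta(\cK|d|,|d|).
\end{align*}
Lemma~\ref{lem:K} with the weight $w$ gives
$(\cK|p|,|d|)\le\frac12\|p\|_w\|d\|_{1/w}\le\frac r2\|d\|_{1/w}$. With the weight
$1$ it gives $(\cK|d|,|d|)\le\frac12\|d\|^2$. Now integrate over $\theta$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $g,\tilde g$ be forces and let $\eta_t(x)$ be a bounded progressively
measurable field with
\begin{equation}\label{eq:eta}
  |g_t-\tilde g_t|,\ |g_t'-\tilde g_t'|\le\alpha_t\eta_t\quad\text{for all }y.
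\end{equation}
Then $\|\bar u_g-\bar u_{\tilde g}\|_{1/w}\le2(1+A^2)\|\kappa\eta\|_{1/w}$ for
every localizing $w$. The same holds for the sup versions of the norms.
\end{lemma}

\begin{proof}
Let $z=\bar u_g-\bar u_{\tilde g}$, which has finite norm. Insert
$\Phi_g(\bar u_{\tilde g})$ between the two fixed points. By \eqref{eq:dom} and
\eqref{eq:B},
\[
  |z_t|\le(\cK|z|)_t+J_t\Big(\alpha_t\eta_t+\E_t\int_t^\infty\kappa_s^2\eta_s\dd s\Big).
\]
The last term has $[\,\cdot\,]_{1/w}$ norm at most
$\kappa_t[\eta_t]_{1/w}+k_tA\|\kappa\eta\|_{1/w}$. Hence
$\|z\|_{1/w}\le\frac12\|z\|_{1/w}+(1+A^2)\|\kappa\eta\|_{1/w}$. This argument and
the bound on $\cK$ use only \eqref{eq:young} and the contractivity of $\E_t$, so
they apply to the sup versions too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
(2) By \eqref{eq:E} and Lemma~\ref{lem:proj}, $\bar u^\rho=\bar u_{\rho\sigma}$
is the unique minimizer of $F^\rho$. Put $\bar u=\bar u_\sigma$. Both processes
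lie in $\B$, so \eqref{eq:A} gives the $L^\infty$ bound. Lemma~\ref{lem:stab}
applies with $\eta=\eps(1-\rho)$, for which
$\|\kappa\eta\|_{1/w}=\eps A\|(1-\rho)/w\|_{L^2}$.

(1) This part is not used later, and $\lambda$ is arbitrary in it. By
\eqref{eq:grad} a minimizer satisfies $u=\Phi_{\rho\sigma}(u)$, so
\[
  |u_t|\le\eps J_t\Big(\alpha_t+\E_t\int_t^\infty\alpha_sJ_s|u_s|\dd s\Big).
\]
The function $b_t=\eps\kappa_t\exp(\eps\int_t^\infty\kappa_s^2\dd s)$ satisfies
$\eps k_t(\alpha_t+\int_t^\infty\kappa_sb_s\dd s)\le b_t$, because
$\alpha_t\ge1$. Therefore $q=(|u|-b)_+$ obeys
$[q_t]_1\le\eps k_t\int_t^\infty\kappa_s[q_s]_1\dd s$. The bounded function
$y(t)=\int_t^\infty\kappa_s[q_s]_1\dd s$ then satisfies
$y(t)\le\eps\int_t^\infty\kappa_s^2y(s)\dd s$, so it vanishes by Gronwall's
lemma. Thus $|u_t|\le\eps e^{\eps A^2}\kappa_t$.
\end{proof}

\section{Variational characterization}\label{sec:char}

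Fix a localizing weight $w$. For a force $g$ and $v\in\Ha$ with
$\|v\|_w<\infty$, set $Y_t=I_t(\bar u_g)$ and
\begin{gather*}
  Q^g_t(v)=\big[g_t(Y_t+I_t(v))-g_t(Y_t)\big]J_t\bar u_{g,t}+g_t(Y_t+I_t(v))\,J_tv_t,\\
  R_g(v)=\E\int_0^\infty\!\!\int\big(Q^g_t(v)+\bar u_{g,t}v_t+\tfrac12v_t^2\big)\dd x\dd t .
\end{gather*}
By \eqref{eq:B},
$|Q_t^g(v)|+|\bar u_{g,t}v_t|\le\eps\kappa_t^2|I_t(v)|+\eps\alpha_t|J_tv_t|+\kappa_t|v_t|$.
Since $\E\int|h|\dd x\le\|1/w\|_{L^2}[h]_w$, the estimates \eqref{eq:young} show
that $R_g(v)$ converges absolutely. If $g$ has finite volume, then
\begin{equation}\label{eq:R}
  R_g(v)=\cE_g(\bar u_g+v)-\cE_g(\bar u_g).
\end{equation}

\begin{lemma}\label{lem:meaning}
If $\|v\|_w<\infty$, then $V^\chi(\bar u+v)-V^\chi(\bar u)$ converges in
$L^1(\mathbb{P})$ as $\chi\to1$, and
\[
  \bar F^f(v)=\E[f(X+I_\infty(v))]+R_\sigma(v).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ito} the difference equals
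\[
  \int_0^\infty\!\!\int\chi\,Q_t^\sigma(v)\dd x\dd t
  +\int_0^\infty\big\langle J_t\big(\chi[\sigma_t(Y_t+I_t(v))-\sigma_t(Y_t)]\big),
  \mathrm{d}B_t\big\rangle .
\]
The first term converges in $L^1(\mathbb{P})$ because $Q^\sigma(v)$ is
integrable. The second has mean zero. Its squared $L^2(\mathbb{P})$ distance from
the same integral with $\chi=1$ is at most
$\eps^2\int_0^\infty\kappa_t^2[(1-\chi)I_t(v)]_1^2\dd t$. This tends to $0$ by
dominated convergence.
\end{proof}

\begin{lemma}\label{lem:R}
Under \eqref{eq:eta},
$|R_g(v)-R_{\tilde g}(v)|\le C\|\kappa\eta\|_{1/w}\|v\|_w$.
\end{lemma}

\begin{proof}
Let $z=\bar u_g-\bar u_{\tilde g}$, $\tilde Y_t=I_t(\bar u_{\tilde g})$ and
$e_t=\eta_t+\eps|I_t(z)|$. The function
$y\mapsto g_t(Y_t+y)-\tilde g_t(\tilde Y_t+y)$ and its derivative are bounded by
$\alpha_te_t$. So the integrands of $R_g(v)$ and $R_{\tilde g}(v)$ differ by at
most
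\[
  \kappa_t^2e_t|I_t(v)|+\eps\alpha_t|J_tz_t|\,|I_t(v)|+\alpha_te_t|J_tv_t|+|z_t|\,|v_t| .
\]
In each product, give the weight $w$ to the factor containing $v$ and the weight
$1/w$ to the other factor. By \eqref{eq:young} the integral is at most
$C(\|\kappa e\|_{1/w}+\|z\|_{1/w})\|v\|_w$. Finally,
$\|\kappa e\|_{1/w}\le\|\kappa\eta\|_{1/w}+\eps A^2\|z\|_{1/w}$, and
Lemma~\ref{lem:stab} bounds $\|z\|_{1/w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X^\rho=W_\infty+I_\infty(\bar u^\rho)$. Apply Lemma~\ref{lem:BD} to $f$ and
to $0$, and use that $\bar u^\rho$ minimizes $F^\rho$. This gives
\begin{equation}\label{eq:finite}
  \cW^\rho(f)-\cW^\rho(0)=\inf_{v\in\Ha}\big\{\E[f(X^\rho+I_\infty(v))]
  +\cE_{\rho\sigma}(\bar u^\rho+v)-\cE_{\rho\sigma}(\bar u^\rho)\big\}.
\end{equation}
Replace $v$ by its nearest point $p\in\D_r$. By \eqref{eq:local} and
\eqref{eq:young}, the first term increases by at most $A\ell\|v-p\|_{1/w}$. By
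Lemma~\ref{lem:proj}, the second decreases by at least $\frac r2\|v-p\|_{1/w}$.
So for $r\ge2A\ell$ the infimum can be restricted to $\D_r$, and \eqref{eq:R}
gives
\[
  \cW^\rho(f)-\cW^\rho(0)
  =\inf_{v\in\D_r}\big\{\E[f(X^\rho+I_\infty(v))]+R_{\rho\sigma}(v)\big\}.
\]
Use Lemmas~\ref{lem:meaning} and~\ref{lem:R} with $\eta=\eps(1-\rho)$, together
with Theorem~\ref{thm:drift}(2). For $v\in\D_r$, the expression in braces differs
from $\bar F^f(v)$ by at most
\[
  A\ell\|\bar u^\rho-\bar u\|_{1/w}+Cr\|(1-\rho)/w\|_{L^2}
  \le C(\ell+r)\|(1-\rho)/w\|_{L^2}.
\]
This bound is uniform in $v$ and tends to $0$ as $\rho\to1$, so the infima
converge. Taking $r=2A\ell$ gives the stated error.
\end{proof}

\section{Coupling and exponential clustering}\label{sec:coupling}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Let $f$ be bounded and Lipschitz on $\cS$. Taking $v=0$ in \eqref{eq:finite}
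gives $-\log\int e^{-\theta f}\dd\nu^\rho\le\theta\,\E[f(X^\rho)]$ for all
$\theta\in\R$, with equality at $\theta=0$. The two derivatives at $0$ must
agree. Hence $\int f\dd\nu^\rho=\E[f(X^\rho)]$, and $\nu^\rho$ is the law of
$X^\rho$.

The bound by $A^2$ is \eqref{eq:B}. The sup version of Lemma~\ref{lem:stab} gives
\[
  \|e^{-\gamma|x|}(Z^\rho-Z)\|_{L^\infty(\Omega\times\R^2)}
  \le C\|e^{-\gamma|x|}(1-\rho)\|_{L^\infty}\to0 .
\]
Together these imply $\|(Z^\rho-Z)/w\|_{L^2}\to0$ in $L^\infty(\mathbb{P})$ for
every localizing $w$. So $f(X^\rho)-f(X)\to0$ in $L^\infty(\mathbb{P})$ for every
local $f$. This gives both the weak convergence and the value of the limit.

Finally, $\bar u$ is the limit of the iterates of $\Phi_\sigma$ started at $0$.
These are equivariant under Euclidean motions, and the law of $B$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
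By truncation we may assume that $f$ and $h$ are bounded. Write
$\Lambda(f)=-\log\int e^{-f}\dd\nu$. Let $s,t\in\R$, and take $\D_r$ with the
weight $w_z$ and $r=2A|s|\ell_h$. Since $1/w_y\le e^{-\gamma|y-z|}w_z$, every
$v\in\D_r$ satisfies $\|v\|_{1/w_y}\le re^{-\gamma|y-z|}$. The weights $w_y$ and
$w_z$ are comparable, so $sh+tf$ is local for $w_z$. Theorems~\ref{thm:main}
and~\ref{thm:coupling} then give, for $v\in\D_r$,
\[
  \Lambda(sh+tf)\le\bar F^{sh}(v)+t\,\E[f(X+I_\infty(v))]
  \le\bar F^{sh}(v)+t\int f\dd\nu+|t|A\ell_f\,re^{-\gamma|y-z|}.
\]
The infimum of $\bar F^{sh}$ over $\D_r$ is $\Lambda(sh)$. Letting $t\to0$ from
both sides, we obtain
\[
  \Big|\frac{\int fe^{-sh}\dd\nu}{\int e^{-sh}\dd\nu}-\int f\dd\nu\Big|
  \le2A^2\ell_f\ell_h|s|\,e^{-\gamma|y-z|}.
\]
Divide by $|s|$ and let $s\to0$.
\end{proof}

\section{Large deviations}\label{sec:LD}

\begin{proof}[Proof of Theorem \ref{thm:LD}]
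For $0\le\hbar\le1$ put
\[
  \sigma_t^\hbar(x,y)=-\lambda\beta(\alpha_t)^\hbar\sin\big(\beta(\sqrt\hbar\,W_t(x)+y)\big).
\]
These are forces with the same $\eps$. Let $f$ be bounded and Lipschitz on $\cS$,
so that it is $(w,\ell)$-local with $w=(1+\gamma|x|/n)^n$ and some $\ell$. Apply
Lemma~\ref{lem:BD} with $(\lambda/\hbar,\beta\sqrt\hbar,f(\sqrt\hbar\,\cdot)/\hbar)$
in place of $(\lambda,\beta,f)$, multiply by $\hbar$, and replace $u$ by
$u/\sqrt\hbar$. The result is the same control problem with $\sigma^\hbar$ and
$\sqrt\hbar\,W_\infty$ in place of $\sigma$ and $W_\infty$. The proofs of
Theorems~\ref{thm:main} and~\ref{thm:coupling} therefore show that $\nu_\hbar$
exists and that, for $r\ge2A\ell$,
\[
  -\hbar\log\int e^{-f/\hbar}\dd\nu_\hbar=\inf_{v\in\D_r}
  \big\{\E[f(\sqrt\hbar\,W_\infty+I_\infty(\bar u_{\sigma^\hbar}+v))]+R_{\sigma^\hbar}(v)\big\}.
\]

The pair $\sigma^\hbar,\sigma^0$ satisfies \eqref{eq:eta} with
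$\eta_t=\eps|(\alpha_t)^\hbar e^{i\beta\sqrt\hbar W_t}-1|/\alpha_t\le2\eps$. By
dominated convergence, $\|\kappa\eta\|_{1/w}\to0$ as $\hbar\to0$. Also
$\bar u_{\sigma^0}=0$, because $\Phi_{\sigma^0}(0)=0$. By Lemmas~\ref{lem:stab}
and~\ref{lem:R}, the expression in braces converges uniformly on $\D_r$ to
\[
  \E[f(I_\infty(v))]+R_{\sigma^0}(v)
  =\E\Big[f(I_\infty(v))+\lambda\int\big(\cos(\beta I_\infty(v))-1\big)\dd x\Big]
  +\tfrac12\|v\|^2 .
\]
The right side is continuous on $\Ha$. Since $r$ may be arbitrarily large and
$\bigcup_r\D_r$ is dense, the limit of the infima is its infimum over $\Ha$. By
\eqref{eq:H1} this is at least $\inf(f+S)$. For $\psi\in H^1$, the deterministic
control $v_t=J_tL\psi$ has $I_\infty(v)=\psi$ and gives equality in
\eqref{eq:H1}. Hence
\begin{equation}\label{eq:laplace}
  \lim_{\hbar\to0}-\hbar\log\int e^{-f/\hbar}\dd\nu_\hbar=\inf_{\cS}(f+S).
\end{equation}

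We have $A^2\ge\int_0^\infty t^{-2}e^{-m^2/t}\dd t=m^{-2}$, so \eqref{eq:small}
implies $|\lambda|\beta^2\le m^2/8$. Thus $S$ is nonnegative, convex, continuous
and coercive on $H^1$. Its level sets are weakly compact in $H^1$, and hence
compact in $\cS$. For a rate function with compact level sets on a Polish space,
the limit \eqref{eq:laplace} for all bounded Lipschitz $f$ implies the same limit
for all bounded continuous $f$, and the large deviations principle
\cite[Corollary~1.2.5 and Theorem~1.2.3]{DE}.
\end{proof}

\end{document}
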